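\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\begin{document}

\title[Bilinear estimates for Hermite eigenfunctions]
{Sharp bilinear estimates for eigenfunctions of the Hermite operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to constants, the largest $L^2$ norm of a product of two normalized eigenfunctions of $-\Delta+|x|^2$ on $\R^d$, for every $d\ge2$ and every pair of eigenvalues. For $d\ge3$ we do the same in $L^p$, $2\le p\le\infty$. No logarithm occurs, and in dimensions two and three the answer depends on the gap between the eigenvalues.
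\end{abstract}

\maketitle

\section{Introduction}

The Hermite operator $H=-\Delta+|x|^2$ on $\R^d$ has the eigenvalues $2k+d$, $k\in\N_0=\{0,1,2,\dots\}$. Let $E_k$ be the corresponding eigenspaces. For $k\ge l\ge0$ and $2\le p\le\infty$, put
\[
B_p(k,l)=\sup\{\|uv\|_{p} : u\in E_k,\ v\in E_l,\ \|u\|_2=\|v\|_2=1\}.
\]
Our problem is to find the size of $B_p(k,l)$ uniformly in $k$ and $l$. Throughout we write
\[
K=k+1,\qquad L=l+1,\qquad D=k-l+K^{1/3},\qquad \sigma=\frac12-\frac1p.
\]

On closed manifolds the corresponding problem has been solved.

\begin{thmA}[\cite{BGT1,BGT2,DZZ,GZZ}]
Let $u,v$ be $L^2$-normalized Laplace eigenfunctions on a closed $d$-dimensional Riemannian manifold, with frequencies $\lambda\ge\mu\ge1$. Then $\|uv\|_2\lesssim\mu^{1/4}$ if $d=2$, and $\|uv\|_2\lesssim\mu^{(d-2)/2}$ if $d\ge3$.
\end{thmA}

Burq--G\'erard--Tzvetkov \cite{BGT1,BGT2} proved this with an extra factor $(\log\mu)^{1/2}$ for $d=3$. That factor was removed by Deng--Zhang--Zhao \cite{DZZ} on $S^3$ and by Gan--Zhang--Zhu \cite{GZZ} in general. The estimates for $p>2$ are due to Guo--Han--Tacy \cite{GHT}.

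For the Hermite operator, the sharp linear estimates were found by Koch--Tataru, improving on work of Thangavelu and Karadzhov.

\begin{thmB}[\cite{KT}]
Let $d\ge2$, $u\in E_k$ and $\|u\|_2=1$. Then
\[
\|u\|_p\lesssim
\begin{cases}
K^{-\sigma/2}, & 0\le\sigma<1/(d+3),\\
K^{(d\sigma-1)/6}, & 1/(d+3)<\sigma\le1/d,\\
K^{(d\sigma-1)/2}, & 1/d\le\sigma\le1/2.
\end{cases}
\]
\end{thmB}

The endpoint $\sigma=1/(d+3)$, which we do not need, was settled in \cite{JLR,XZ}.

Less is known in the bilinear case. For $d=1$ the eigenspaces are spanned by the Hermite functions $h_k$, and one has the following bound.

\begin{thmC}[\cite{BTT}]
If $k\ge l$, then $\|h_kh_l\|_{L^2(\R)}\lesssim K^{-1/4}(\log(2+l))^{1/2}$.
\end{thmC}

Poiret \cite{Po} deduced the bound $K^{-1/4+\epsilon}$ for tensor products of Hermite functions in $\R^3$. For general eigenfunctions, one can insert stationary solutions into the bilinear Strichartz estimate for $e^{itH}$. That estimate was proved with a small loss by Burq--Poiret--Thomann \cite{BPT}, and lossless versions are in \cite{PTV,SZZ}. At best it gives
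\begin{equation}\label{str}
B_2(k,l)\lesssim K^{-1/4}L^{(d-1)/4}.
\end{equation}
To our knowledge, the order of $B_2(k,l)$ for general $k,l$ has not been determined in any dimension $d\ge2$.

We obtain here the analogue of Theorem A for $H$. For $d\ge3$, set
\[
G_p=
\begin{cases}
K^{-\frac14+\frac{(d-1)\sigma}4}L^{\frac{d-3}4+\frac{(d+1)\sigma}4}, & \sigma\le1/(d+1),\\
K^{\frac{d\sigma-1}2}L^{\frac{d-2}4}, & \sigma\ge1/(d+1),
\end{cases}
\]
and define
\[
\E_p(k,l)=
\begin{cases}
(KD)^{-1/8}, & d=2,\ p=2,\\
G_p\,(K/D)^{\frac14-\frac{3\sigma}2}, & d=3,\ 2\le p<3,\\
G_p, & d=3,\ p\ge3,\ \text{or}\ d\ge4.
\end{cases}
\]

\begin{thm}\label{upper}
Let $d\ge3$ and $2\le p\le\infty$, or let $d=p=2$. Then $B_p(k,l)\lesssim\E_p(k,l)$ for all $k\ge l\ge0$.
\end{thm}

This bound is attained for every pair of eigenvalues.

\begin{thm}\label{lower}
For the same $d$ and $p$, we have $B_p(k,l)\gtrsim\E_p(k,l)$ for all $k\ge l\ge0$.
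\end{thm}

In particular,
\begin{equation}\label{table}
B_2(k,l)\approx
\begin{cases}
K^{-1/8}(k-l+K^{1/3})^{-1/8}, & d=2,\\
(k-l+K^{1/3})^{-1/4}, & d=3,\\
K^{-1/4}L^{(d-3)/4}, & d\ge4.
\end{cases}
\end{equation}
We do not treat $p<2$, or $p>2$ in the plane.

Let us compare these statements with the earlier ones.

First, when $l\le k/2$, \eqref{table} improves \eqref{str} by the factor $L^{1/4}$ for $d=2$ and by $L^{1/2}$ for $d\ge3$. For $d=3$ it shows that Poiret's bound then holds for all eigenfunctions, with $\epsilon=0$. That bound fails for general eigenfunctions when $k-l$ is small.

Second, the dependence on $k-l$ has no counterpart in Theorem A. It is caused by the turning sphere $|x|^2=2l+d$ of $v$. For $d=3$, every dyadic shell $2l+3-|x|^2\approx E$ with $K^{1/3}\ll E\le\min\{k-l,l\}$ carries an extremal example; see \eqref{master}. Adding sharp estimates on the separate shells would therefore lose a logarithm. Moreover, $u$ and $v$ solve Helmholtz equations for two different conformal metrics, whereas the logarithm-free estimate of \cite{GZZ} concerns a single metric.

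We use a global argument instead. An exact identity expresses $\|uv\|_{\dot H^{(d-2)/2}}$ through the restrictions of spherical harmonics from $S^{2d-1}\subset\C^d$ to the real sphere $S^{d-1}$. For $d=3$ it leads to
\[
\|uv\|_{\dot H^{1/2}(\R^3)}\lesssim\|u\|_2\|v\|_2
\]
for all eigenfunctions, with a constant independent of both eigenvalues. We then show that $uv$ cannot have most of its mass at low frequencies.

The paper is arranged in the following way. Section 2 collects known facts and proves the Sobolev estimate. Theorem \ref{upper} is proved in Section 3, and Theorem \ref{lower} in Section 4.

\section{Preliminaries}

We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $d$ and $p$, and $A\approx B$ if also $B\lesssim A$. The Fourier transform is unitary, and $\|f\|_{\dot H^s}=\||\xi|^s\widehat f\|_2$.

The space $E_k$ has the orthonormal basis $h_\alpha(x)=\prod_i h_{\alpha_i}(x_i)$, $|\alpha|=k$. These functions are real, so in upper bounds we may take $u$ and $v$ real. If $u\in E_k$, then $\partial_iu$ is the sum of an element of $E_{k-1}$ and an element of $E_{k+1}$, each of norm $\lesssim K^{1/2}\|u\|_2$. Here $E_{-1}=\{0\}$.

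We need the localized form of Theorem B.

\begin{lem}[{\cite[Theorem 3]{KT}}]\label{lemKT}
Let $d\ge2$, $u\in E_k$, $\|u\|_2=1$, and put
\[
y=(2k+d)^{-1/3}(2k+d-|x|^2),\qquad
a(\sigma)=\max\Big\{\frac{1-(d+3)\sigma}4,\ \frac{d\sigma-1}2\Big\}.
\]
For $Y\ge1$,
\begin{equation}\label{KTin}
\|u\|_{L^p(Y\le y\le2Y)}\lesssim K^{(d\sigma-1)/6}Y^{a(\sigma)},
\qquad
\|u\|_{L^p(y\le1)}\lesssim K^{(d\sigma-1)/6}.
\end{equation}
If $p>2$, then for every $M>0$,
\begin{equation}\label{KTout}
\|u\|_{L^p(y\le-Y)}\le C_MK^{(d\sigma-1)/6}Y^{-M}.
\end{equation}
\end{lem}

In \cite{KT}, \eqref{KTout} is stated for $\sigma\ge1/(d+1)$. The other cases follow by interpolation with the second bound in \eqref{KTin} for $p=2$.

\begin{lem}[\cite{Mu}]\label{lemWKB}
Let $q_n(t)=2n+1-t^2$. On the interval where $t\ge0$ and $q_n(t)\ge2(2n+1)^{1/3}$,
\[
h_n=(2/\pi)^{1/2}q_n^{-1/4}\big(\cos\Theta_n+O((n+1)^{1/2}q_n^{-3/2})\big),
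\]
where $\Theta_n$ is real and $\Theta_n'=q_n^{1/2}$.
\end{lem}

For $J\in\frac12\N_0$ and $\mu,\nu\in\{-J,-J+1,\dots,J\}$, let $t^J_{\mu\nu}(\theta)$ be the real matrix coefficients of $SU(2)$ known as Wigner's $d$-functions; see \cite[Chapter III]{Vi}. With $P_m^{(a,b)}$ denoting the Jacobi polynomials, we have for $\mu\ge0$
\begin{equation}\label{wig}
\cos^{2\mu}\phi\,P^{(0,2\mu)}_{J-\mu}(\cos2\phi)
=t^J_{\mu\mu}(2\phi)=\sum_\nu t^J_{\mu\nu}(\pi/2)^2e^{2i\nu\phi}.
\end{equation}

\begin{lem}\label{lemWig}
Uniformly in $\mu,\nu$ and $J,J_0\ge\max\{|\mu|,|\nu|\}$,
\begin{align}
t^J_{\mu\nu}(\pi/2)^2&\lesssim(2J+1)^{-1/2},\label{HS}\\
\sum_{J\le J_0}(2J+1)\,t^J_{\mu\nu}(\pi/2)^2&\lesssim\big(1+J_0(J_0+1)-\nu^2\big)^{1/2}.\label{chr}
\end{align}
\end{lem}

\begin{proof}
The estimate \eqref{HS} is due to Haagerup--Schlichtkrull \cite{HS}. For \eqref{chr}, recall that the functions $\psi_J=(J+\frac12)^{1/2}t^J_{\mu\nu}$ are orthonormal in $L^2((0,\pi),\sin\theta\,d\theta)$ and satisfy
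\[
-\frac{(\sin\theta\,\psi_J')'}{\sin\theta}
+\frac{(\mu-\nu\cos\theta)^2}{\sin^2\theta}\psi_J=\big(J(J+1)-\nu^2\big)\psi_J.
\]
If $f=\sum_{J\le J_0}c_J\psi_J$ has norm one in this space, then $\|f'\|^2\le J_0(J_0+1)-\nu^2$. Also $|f(\pi/2)|^2\lesssim\|f\|^2+\|f\|\|f'\|$. Taking the supremum over $(c_J)$ gives \eqref{chr}.
\end{proof}

Let $\HH_{N,\beta}$ be the space of spherical harmonics $Z$ of degree $N$ on $S^{2d-1}\subset\C^d$ such that $Z(e^{i\phi}z)=e^{i\beta\phi}Z(z)$. It is trivial unless $N-|\beta|\in2\N_0$. We regard $S^{d-1}$ as $S^{2d-1}\cap\R^d$.

\begin{lem}\label{lemRes}
Let $d\ge2$, $\beta\ge0$, $N-\beta\in2\N_0$ and $Z\in\HH_{N,\beta}$. Then
\[
\|Z\|^2_{L^2(S^{d-1})}\lesssim(N+1)A_d(N,\beta)\|Z\|^2_{L^2(S^{2d-1})},
\]
where $A_2(N,\beta)=(N+1)^{-1/2}$ and $A_d(N,\beta)=((N+1)(N-\beta+1))^{(d-3)/2}$ for $d\ge3$.
\end{lem}

\begin{proof}
\textbf{Step 1: diagonalization.}
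Let $T:\HH_{N,\beta}\to L^2(S^{d-1})$ be the restriction map. Averaging the zonal kernel of $S^{2d-1}$ over the circle action, we see that $TT^*$ has the kernel
\[
c_d(N+d-1)\int_0^{2\pi}C_N^{(d-1)}\big((\omega\cdot\omega')\cos\phi\big)e^{-i\beta\phi}\,d\phi,
\qquad\omega,\omega'\in S^{d-1}.
\]
Here $C_N^{(d-1)}$ is the Gegenbauer polynomial, and $c_d$ denotes positive constants depending only on $d$.

Let $P_j$ be the zonal polynomial of degree $j$ on $S^{d-1}$ with $P_j(1)=1$. Rodrigues' formula gives
\[
\int_{-1}^1t^{j+2a}P_j(t)(1-t^2)^{\frac{d-3}2}dt
=\frac{c_d\,(j+2a)!}{2^{j+2a}\,a!\,\Gamma(j+a+\frac d2)},\qquad a\in\N_0,
\]
and all other powers of $t$ give zero. We expand $C_N^{(d-1)}$ in powers. The integral $\int_{-1}^1C_N^{(d-1)}(st)P_j(t)(1-t^2)^{(d-3)/2}dt$ then vanishes unless $N=j+2m$ with $m\in\N_0$. In that case it equals $c_d\,g^d_{m,j}(s)$, where
\begin{align*}
g^d_{m,j}(s)&=\sum_{a=0}^m\frac{(-1)^{m-a}\Gamma(j+m+a+d-1)}{(m-a)!\,a!\,\Gamma(j+a+\frac d2)}s^{j+2a}\\
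&=\frac{\Gamma(m+j+d-1)}{\Gamma(m+j+\frac d2)}\,s^jP_m^{(\frac d2-1,\,j+\frac d2-1)}(2s^2-1).
\end{align*}
By the Funk--Hecke formula, the nonzero eigenvalues of $TT^*$ are among the numbers $c_d(N+d-1)\gamma^d_{m,j}(\beta)$, $j+2m=N$, where
\[
\gamma^d_{m,j}(\beta)=\frac1{2\pi}\int_0^{2\pi}g^d_{m,j}(\cos\phi)\cos\beta\phi\,d\phi.
\]
So it suffices to prove
\begin{equation}\label{goal}
\gamma^d_{m,j}(\beta)\lesssim A_d(N,\beta),\qquad N=j+2m.
\end{equation}
Since $TT^*\ge0$, we have $\gamma^d_{m,j}(\beta)\ge0$ for every $\beta$. Hence
\begin{equation}\label{pos}
\gamma^d_{m,j}(\beta)\le\gamma^d_{m,j}(\beta)+\gamma^d_{m,j}(\beta+2)
=\frac1\pi\int_0^{2\pi}g^d_{m,j}(\cos\phi)\cos\phi\,\cos((\beta+1)\phi)\,d\phi.
\end{equation}

\medskip\noindent
\textbf{Step 2: reduction to $d=3$.}
By \eqref{wig}, $\gamma^2_{m,j}(\beta)=t^{N/2}_{j/2,\beta/2}(\pi/2)^2$. Thus \eqref{HS} is \eqref{goal} for $d=2$.

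The summation formula \cite[(4.5.3)]{Sz} reads
\[
s\,g^{d+2}_{m,j}(s)=\sum_{i=0}^m(2i+j+d)\,g^d_{i,j+1}(s).
\]
Together with \eqref{pos}, it gives
\begin{equation}\label{ind}
\gamma^{d+2}_{m,j}(\beta)\le2\sum_{i=0}^m(2i+j+d)\,\gamma^d_{i,j+1}(\beta+1).
\end{equation}
For $d=2$, the sum is the one in \eqref{chr} with $2J_0=N+1$, $2\mu=j+1$ and $2\nu=\beta+1$. This proves \eqref{goal} in dimension four.

For $d\ge3$, only the terms with $2i+j\ge\beta$ contribute to \eqref{ind}. There are at most $N-\beta+1$ of them, and each has weight at most $N+d$. So \eqref{goal} in dimension $d$ implies \eqref{goal} in dimension $d+2$.

\medskip\noindent
\textbf{Step 3: the case $d=3$.}
Put $f(\phi)=\sin\phi\cos\phi\,g^3_{m,j}(\cos\phi)$ and $\tau=\beta+1$. By \eqref{pos} and parity, it is enough to show that
\begin{equation}\label{osc}
\Big|\int_0^{\pi/2}f(\phi)\frac{\cos\tau\phi}{\sin\phi}\,d\phi\Big|\lesssim1.
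\end{equation}
Let $b=j(j+1)$ and $\Omega^2=(N+2)^2-b=4(m+1)(m+j+1)-j$. Note that $b\le\Omega^4$. The differential equation, the value at $1$ and the norm of the Jacobi polynomials \cite[(4.24.2), (4.1.1), (4.3.3)]{Sz} give
\[
f''+(\Omega^2-b\tan^2\phi)f=0,\qquad f(0)=0,
\]
\[
f'(0)=\frac{\Gamma(m+j+2)\,\Gamma(m+\frac32)}{\Gamma(m+j+\frac32)\,m!\,\Gamma(\frac32)}\approx\Omega,
\qquad
\int_0^{\pi/2}f^2\,d\phi=\frac{\Gamma(\frac32)f'(0)}{2(N+2)}.
\]

Set $\phi_1=\Omega/(4(N+2))\le1/4$. Then $\int f^2\approx\phi_1$, so by the Cauchy--Schwarz inequality the interval $[\phi_1,\pi/2]$ contributes $O(1)$ to \eqref{osc}.

On $[0,\phi_1]$ we have $b\tan^2\phi\le\Omega^2/4$, and $(f')^2+(\Omega^2-b\tan^2\phi)f^2$ is nonincreasing. Therefore
\[
|f|\lesssim1,\qquad|f'|\lesssim\Omega\qquad\text{on }[0,\phi_1].
\]
In particular, we may replace $1/\sin\phi$ by $1/\phi$ there. Duhamel's formula gives
\[
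f(\phi)=\frac{f'(0)}\Omega\sin\Omega\phi+O(b\phi^3/\Omega).
\]
Let $\phi_2=\min\{\phi_1,(\Omega/b)^{1/3}\}$, with $\phi_2=\phi_1$ if $b=0$. The integrals $\int_0^r\phi^{-1}\sin(c\phi)\,d\phi$ are bounded uniformly in $r$ and $c$. Hence $[0,\phi_2]$ also contributes $O(1)$.

It remains to treat $[\phi_2,\phi_1]$, where we may assume $\phi_2=(\Omega/b)^{1/3}\ge1/\Omega$. Put $A=\Omega^2-\tau^2$ and $Q(\phi)=A-b\tan^2\phi$. Then
\[
(f'\cos\tau\phi+\tau f\sin\tau\phi)'=-Qf\cos\tau\phi.
\]
Let $I\subset[\delta,2\delta]\cap[\phi_2,\phi_1]$ be an interval on which $Q\ne0$. Since $1/Q$ and $1/\phi$ are monotone on $I$, integration by parts yields
\begin{equation}\label{vdc}
\Big|\int_If(\phi)\frac{\cos\tau\phi}\phi\,d\phi\Big|\lesssim\frac{\Omega+\tau}{\delta\,\inf_I|Q|}.
\end{equation}
If $\tau>2\Omega$, then $|Q|\gtrsim\tau^2$, and the sum of \eqref{vdc} over dyadic $\delta\ge\phi_2$ is $O(1/(\tau\phi_2))=O(1)$.

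If $\tau\le2\Omega$, we remove the set where $A/2\le b\tan^2\phi\le2A$. This set is empty or an interval whose endpoints have ratio at most $2$, so it contributes $O(1)$. On the remaining intervals, of which there are at most two, $|Q|\ge b\phi^2/2$. The sum of \eqref{vdc} is then $O(\Omega/(b\phi_2^3))=O(1)$. This proves \eqref{osc}.
\end{proof}

We can now prove the estimate on which the paper rests. The Fourier--Wigner transform and its relation to Laguerre functions are classical; see \cite[Chapter 1]{Th}.

\begin{prop}\label{key}
Let $k\ge l$, $u\in E_k$, $v\in E_l$ and $\|u\|_2=\|v\|_2=1$. Then
\[
\|uv\|_{\dot H^{(d-2)/2}}\lesssim
\begin{cases}
(k-l+1)^{-1/4}, & d=2,\\
(KL)^{(d-3)/4}, & d\ge3.
\end{cases}
\]
\end{prop}

\begin{proof}
Put $\beta=k-l$. For $z=\xi+i\eta\in\C^d$, define
\[
\Phi(z)=(2\pi)^{-d/2}\int_{\R^d}e^{-i\xi\cdot x}u(x+\eta/2)\,v(x-\eta/2)\,dx.
\]
Then $\|\Phi\|_{L^2(\C^d)}=1$, and $\Phi(\xi)=\widehat{uv}(\xi)$ for $\xi\in\R^d$. The sum and the difference of the equations for $u$ and $v$ become
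\[
\Big(-\Delta_z+\frac{|z|^2}4\Big)\Phi=(k+l+d)\Phi,
\qquad
(\xi\cdot\nabla_\eta-\eta\cdot\nabla_\xi)\Phi=i\beta\Phi.
\]
The second equation says that $\Phi(e^{i\phi}z)=e^{i\beta\phi}\Phi(z)$. Separating variables in the first, we get
\[
\Phi(r\omega)=r^{1/2-d}\sum_{N=\beta,\beta+2,\dots,k+l}\rho_N(r)Z_N(\omega),
\]
where $Z_N\in\HH_{N,\beta}$ and $\sum_N\|Z_N\|^2_{L^2(S^{2d-1})}=1$. With $n=N+d-1$ and $a=(k+l-N)/2$, the function $\rho_N$ is the multiple of $r^{n+1/2}L_a^{(n)}(r^2/2)e^{-r^2/4}$ normalized in $L^2(dr)$; here $L_a^{(n)}$ is the Laguerre polynomial. It solves
\[
-\rho_N''+\frac{n^2-\frac14}{r^2}\rho_N+\frac{r^2}4\rho_N=(k+l+d)\rho_N.
\]

These equations differ only in the coefficient of $r^{-2}$. By Green's formula, the $\rho_N$ are therefore orthogonal in $L^2(r^{-2}dr)$. The identity $L_a^{(n)}=\sum_{i\le a}L_i^{(n-1)}$ gives
\[
\int_0^\infty x^{n-1}L_a^{(n)}(x)^2e^{-x}dx=\frac{\Gamma(a+n+1)}{n\,a!}
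=\frac1n\int_0^\infty x^{n}L_a^{(n)}(x)^2e^{-x}dx,
\]
so that $\int\rho_N^2r^{-2}dr=1/(2n)$. In polar coordinates on $\R^d$, we obtain
\begin{align*}
\int_{\R^d}|\xi|^{d-2}|\Phi(\xi)|^2d\xi
&=\int_{S^{d-1}}\int_0^\infty\Big|\sum_N\rho_N(r)Z_N(\omega)\Big|^2\frac{dr}{r^2}\,d\omega\\
&=\sum_N\frac{\|Z_N\|^2_{L^2(S^{d-1})}}{2(N+d-1)}.
\end{align*}
By Lemma \ref{lemRes}, this is $\lesssim\max_NA_d(N,\beta)$. The result follows because $\beta\le N\le k+l$ and $N-\beta\le2l$.
\end{proof}

\section{Proof of Theorem \ref{upper}}

Let $u\in E_k$ and $v\in E_l$ be real and normalized in $L^2$. Put $w=uv$ and $\beta=k-l$. The spaces $E_k$ are finite dimensional and consist of Schwartz functions, so we may assume that $k$ is large.

\medskip\noindent
\textbf{Case I: $l\le k/2$.}
Here $\beta\approx D\approx K$. For $d=2$ the claim is Proposition \ref{key}, so let $d\ge3$.

We begin with $p=2$. Let $\mathcal N_s(k,l)$ be the supremum of $\|uv\|_{\dot H^s}$ over normalized $u\in E_k$ and $v\in E_l$. The eigenvalue equations give
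\[
2\beta\,uv=\operatorname{div}(u\nabla v-v\nabla u).
\]
By the description of $\partial_iu$ and $\partial_iv$ in Section 2, it follows that
\[
\mathcal N_{s-1}(k,l)\lesssim\beta^{-1}K^{1/2}\max\{\mathcal N_s(k\pm1,l),\ \mathcal N_s(k,l\pm1)\}.
\]
We apply this $r\le d/2$ times. Throughout, the difference of the two indices remains comparable to $K$. Proposition \ref{key} then yields
\[
\|w\|_{\dot H^{(d-2)/2-r}}\lesssim K^{-r/2}(KL)^{(d-3)/4}.
\]
If $d$ is even, take $r=(d-2)/2$. If $d$ is odd, take $r=(d-3)/2$ and $r=(d-1)/2$, and use $\|w\|_2^2\le\|w\|_{\dot H^{1/2}}\|w\|_{\dot H^{-1/2}}$. In both cases,
\begin{equation}\label{I2}
\|w\|_2\lesssim K^{-1/4}L^{(d-3)/4}.
\end{equation}

Next let $\sigma\ge1/(d+1)$. On the ball $|x|^2\le3k/2$, the variable $y$ attached to $u$ in Lemma \ref{lemKT} is comparable to $K^{2/3}$. By \eqref{KTin}, the $L^p$ norm of $u$ on this ball is $\lesssim K^{(d\sigma-1)/2}$. Theorem B gives $\|v\|_\infty\lesssim L^{(d-2)/4}$. Outside the ball, \eqref{KTout} shows that $|v|$ is smaller than any negative power of $K$, while $\|u\|_p$ grows at most polynomially. Hence
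\[
\|w\|_p\lesssim K^{(d\sigma-1)/2}L^{(d-2)/4}=G_p.
\]
For $0<\sigma<1/(d+1)$, H\"older's inequality between this estimate and \eqref{I2} gives $\|w\|_p\lesssim G_p$.

\medskip\noindent
\textbf{Case II: $l>k/2$.}
Now $L\approx K$. Suppose that $d\ge4$, or that $d=3$ and $p\ge3$. Then $\frac12-\frac1{2p}\ge\frac1d$, and Theorem B gives
\begin{equation}\label{II}
\|w\|_p\le\|u\|_{2p}\|v\|_{2p}\lesssim K^{\frac d4+\frac{d\sigma}2-1}\approx G_p.
\end{equation}
It remains to prove that
\begin{equation}\label{rest}
\|w\|_2\lesssim(KD)^{-1/8}\quad(d=2),\qquad\|w\|_2\lesssim D^{-1/4}\quad(d=3).
\end{equation}
Indeed, for $d=3$ and $2<p<3$, interpolating \eqref{rest} with the case $p=3$ of \eqref{II} gives $\|w\|_p\lesssim D^{-1/4+3\sigma/2}\approx\E_p(k,l)$.

Put $Y=\beta K^{-1/3}$, and let $Y_0\ge1$ be a large constant to be fixed below. If $Y\le Y_0$, then \eqref{rest} follows from the bound $\|u\|_4\|v\|_4\lesssim K^{(d-4)/12}$ of Theorem B. So we assume $Y>Y_0$, in which case $D\approx\beta$. The implicit constants below do not depend on $Y_0$. We write $W=2l+d-|x|^2$, so that $2k+d-|x|^2=W+2\beta$.

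\medskip\noindent
\textbf{Proof of \eqref{rest} for $d=2$.}
We have $a(1/4)=-1/16$, $a(1/3)=-1/6$ and $a(1/6)=1/24$. Summing \eqref{KTin} over dyadic shells, we find
\begin{align*}
\|w\|_{L^2(W\ge\beta)}&\le\|u\|_{L^4(W\ge\beta)}\|v\|_{L^4(W\ge\beta)}\lesssim K^{-1/6}Y^{-1/8},\\
\|w\|_{L^2(|W|\le\beta)}&\le\|u\|_{L^6(|W|\le\beta)}\|v\|_{L^3(W\le\beta)}
\lesssim K^{-1/18}Y^{-1/6}\cdot K^{-1/9}Y^{1/24}.
\end{align*}
By Theorem B and \eqref{KTout},
\[
\|w\|_{L^2(W\le-\beta)}\le\|u\|_4\|v\|_{L^4(W\le-\beta)}\lesssim K^{-1/6}Y^{-1/8}.
\]
All three bounds equal $(K\beta)^{-1/8}$.

\medskip\noindent
\textbf{Proof of \eqref{rest} for $d=3$.}
Put
\[
S=2W+2\beta=2(k+l+3)-2|x|^2.
\]
If $S\le\beta$, then $W\le-\beta/2$. So Theorem B and \eqref{KTout} give
\begin{equation}\label{ext}
\int_{S\le\beta}w^2\,dx\lesssim K^{-1/6}Y^{-1/2}=\beta^{-1/2}.
\end{equation}
In the region $S\ge\beta$ we use two lemmas. The first says that $w$ must oscillate there.

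\begin{lem}\label{rev}
For every real $\chi\in C_c^\infty(\R^3)$, we have $\int S\chi^2w^2\,dx\le2\|\nabla(\chi w)\|_2^2$.
\end{lem}

\begin{proof}
We have $\Delta w=-Sw+2\nabla u\cdot\nabla v$. Since $u$ and $v$ are real,
\[
0\le|u\nabla v-v\nabla u|^2=|\nabla w|^2-4w\nabla u\cdot\nabla v=|\nabla w|^2-2w\Delta w-2Sw^2.
\]
Multiply by $\chi^2$ and integrate. The claim follows from
\[
-\int\chi^2w\Delta w\,dx=\|\nabla(\chi w)\|_2^2-\|w\nabla\chi\|_2^2,
\qquad
\|\chi\nabla w\|_2^2\le2\|\nabla(\chi w)\|_2^2+2\|w\nabla\chi\|_2^2.\qedhere
\]
\end{proof}

The second lemma is a local Bernstein inequality.

\begin{lem}\label{bern}
If $E\ge K^{1/3}$ and $r=0,1,2$, then $\|\nabla^rw\|_{L^2(0\le S\le4E)}\lesssim E^{r/2}\|w\|_2$.
\end{lem}

\begin{proof}
The function $w$ is $e^{-|x|^2}$ times a polynomial of degree at most $k+l$. It is therefore a sum of eigenfunctions of $\widetilde H=-\Delta+4|x|^2$ with eigenvalues at most $\Lambda=4(k+l+3)$. With $t=1/E\le1$, we can write $w=e^{t(\Lambda-\widetilde H)}F$, where $\|F\|_2\le\|w\|_2$.

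By Mehler's formula, $e^{t(\Lambda-\widetilde H)}$ has the kernel $(\pi\sinh4t)^{-3/2}e^{\Psi(x,x')}$, where
\[
\Psi(x,x')=t\Lambda-\frac{|x-x'|^2}{\sinh4t}-\tanh(2t)\big(|x|^2+|x'|^2\big).
\]
Let $0\le S(x)\le4E$. Then $|x|^2\lesssim K\le t^{-3}$, and hence
\[
t\Lambda-2\tanh(2t)|x|^2=2tS(x)+O(t^3|x|^2)\lesssim1,
\qquad
\tanh(2t)|x|\lesssim t^{-1/2}.
\]
Put $h=t^{-1/2}|x-x'|$. Using $|x'|^2\ge|x|^2-2|x||x-x'|$, we get
\[
\Psi\le C-ch^2,\qquad|\nabla_x\Psi|\lesssim t^{-1/2}(1+h),\qquad|\nabla_x^2\Psi|\lesssim t^{-1}.
\]
So the $x$-derivatives of order $r$ of the kernel are $O(t^{-(3+r)/2}e^{-ch^2/2})$. Young's inequality finishes the proof.
\end{proof}

Fix $\chi_0\in C_c^\infty((1/2,4))$ with $0\le\chi_0\le1$ and $\chi_0=1$ on $[1,2]$. For $E=2^i\beta$, $i\in\N_0$, let $\chi=\chi_0(S/E)$. Since $E^3\ge K$, we have
\[
|\nabla\chi|\lesssim K^{1/2}/E\le E^{1/2},\qquad|\Delta\chi|\lesssim E.
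\]
Lemma \ref{bern} thus gives $\|\Delta(\chi w)\|_2\lesssim E\|w\|_2$.

Next, $\|f\|^2_{\dot H^{1/2}}$ is a constant multiple of $\iint|f(x)-f(x')|^2|x-x'|^{-4}dx\,dx'$, and $\int|\chi(x)-\chi(x')|^2|x-x'|^{-4}dx'\lesssim\|\nabla\chi\|_\infty$. Combining this with Proposition \ref{key}, we obtain
\[
\|\chi w\|^2_{\dot H^{1/2}}\lesssim\|w\|^2_{\dot H^{1/2}}+\|\nabla\chi\|_\infty\|w\|_2^2
\lesssim1+K^{1/2}E^{-1}\|w\|_2^2.
\]

We apply Lemma \ref{rev} and split the frequencies at $|\xi|=RE^{1/2}$, where $R>0$. This gives
\[
E\|\chi w\|_2^2\lesssim\|\nabla(\chi w)\|_2^2
\le RE^{1/2}\|\chi w\|^2_{\dot H^{1/2}}+R^{-2}E^{-1}\|\Delta(\chi w)\|_2^2,
\]
and therefore
\[
\int_{E\le S\le2E}w^2\,dx\lesssim RE^{-1/2}+\big(RK^{1/2}E^{-3/2}+R^{-2}\big)\|w\|_2^2.
\]
Take $R=2^{i/4}R_0$ with $R_0\ge1$, sum over $i$, and add \eqref{ext}. We arrive at
\[
\|w\|_2^2\le CR_0\beta^{-1/2}+C\big(R_0Y_0^{-3/2}+R_0^{-2}\big)\|w\|_2^2,
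\]
with $C$ independent of $R_0$ and $Y_0$. Choose first $R_0$ and then $Y_0$ so large that the last coefficient is at most $1/2$. Then $\|w\|_2^2\lesssim\beta^{-1/2}$. This proves \eqref{rest}, and with it Theorem \ref{upper}. \qed

\section{Proof of Theorem \ref{lower}}

We use eigenfunctions concentrated in tubes around the $x_1$-axis. The construction adapts the examples by which Koch--Tataru \cite{KT} showed that their linear estimates are sharp. Write $x=(x_1,x')$, and recall that $q_k(t)=2k+1-t^2$.

\begin{lem}\label{tube}
There is a constant $C_0\ge2$ with the following property. Let $I\subset[0,\infty)$ be an interval of length $\delta$, and let $\kappa>0$ satisfy
\[
\kappa^2\le q_k\le2\kappa^2\ \text{ on }I,\qquad\kappa^2\ge C_0K^{1/3},\qquad\kappa\delta\ge C_0.
\]
Put $m=1+\kappa/\delta$. Then there are $u\in E_k$ with $\|u\|_2=1$ and $I'\subset I$ with $|I'|\ge2\delta/3$ such that
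\[
|u(x)|\gtrsim\kappa^{-1/2}m^{(d-1)/4}\qquad\text{for }x_1\in I',\ |x'|\le(2m)^{-1/2}.
\]
\end{lem}

\begin{proof}
Let $\mathcal A$ be the set of $\alpha\in(2\N_0)^{d-1}$ with $|\alpha|\le\kappa/(100\delta)$. It has $\approx m^{d-1}$ elements. For $\alpha\in\mathcal A$ and $n=k-|\alpha|$, we have on $I$
\[
\kappa^2/2\le q_n\le2\kappa^2,\qquad|q_n^{1/2}-q_k^{1/2}|\le\frac1{50\delta}.
\]
If $C_0$ is large, Lemma \ref{lemWKB} applies to $h_n$ on $I$, with an error term of size at most $1/100$. Moreover, $\Theta_n-\Theta_k$ varies by at most $1/50$ on $I$. By the pigeonhole principle, there are $\theta_0\in\R$ and $\mathcal A'\subset\mathcal A$ with $|\mathcal A'|\gtrsim|\mathcal A|$ such that, on $I$,
\[
|\Theta_{k-|\alpha|}-\Theta_k-\theta_0|\le3/100\pmod{2\pi},\qquad\alpha\in\mathcal A'.
\]

Let $I'=\{t\in I:|\cos(\Theta_k(t)+\theta_0)|\ge1/10\}$. Since $\kappa\le\Theta_k'\le\sqrt2\,\kappa$ and $\kappa\delta\ge C_0$, we have $|I'|\ge2\delta/3$ when $C_0$ is large. For $t\in I'$, the numbers $h_{k-|\alpha|}(t)$, $\alpha\in\mathcal A'$, all have the same sign and have modulus $\gtrsim\kappa^{-1/2}$.

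For even $n$, we have $h_n'(0)=0$ and $(-1)^{n/2}h_n(0)\approx(n+1)^{-1/4}$. If also $2n+1\le2m$, Sturm comparison gives
\[
h_n(t)/h_n(0)\ge\cos(\sqrt{2m}\,t)\ge1/2,\qquad|t|\le(2m)^{-1/2}.
\]
Hence $(-1)^{|\alpha|/2}h_\alpha(x')\gtrsim m^{-(d-1)/4}$ for $\alpha\in\mathcal A$ and $|x'|\le(2m)^{-1/2}$. The function
\[
u(x)=|\mathcal A'|^{-1/2}\sum_{\alpha\in\mathcal A'}(-1)^{|\alpha|/2}h_{k-|\alpha|}(x_1)h_\alpha(x')
\]
therefore has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Suppose first that $l$ is larger than a suitable constant. Let $2C_0L^{1/3}\le E\le l$, and put
\[
\kappa_v=E^{1/2},\qquad\kappa_u=(E+2(k-l))^{1/2}.
\]
The set $\{t\ge0:E\le q_l(t)\le2E\}$ is an interval of length at least $E/(3L^{1/2})$. On it we have $\kappa_u^2\le q_k\le2\kappa_u^2$. We also have $\kappa_u^2\ge C_0K^{1/3}$, as one sees by treating $k-l\le L$ and $k-l>L$ separately.

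Choose $\delta_v$ and $\delta_u$ such that
\[
\frac{C_0}{\kappa_v}\le\delta_v\le\frac E{3L^{1/2}},\qquad
\frac{C_0}{\kappa_u}\le\delta_u,\qquad\frac{\delta_v}{\delta_u}\ \text{is a positive integer}.
\]
Apply Lemma \ref{tube} to a subinterval $I_v$ of length $\delta_v$, obtaining $v\in E_l$ and $I_v'$. Divide $I_v$ into intervals of length $\delta_u$. One of them, say $I_u$, satisfies $|I_u\cap I_v'|\ge2\delta_u/3$. Apply Lemma \ref{tube} to $I_u$, obtaining $u\in E_k$ and $I_u'$.

Then $|I_u'\cap I_v'|\ge\delta_u/3$, and $m_u=1+\kappa_u/\delta_u$ is at least $m_v=1+\kappa_v/\delta_v$. We integrate over $x_1\in I_u'\cap I_v'$ and $|x'|\le(2m_u)^{-1/2}$ to get
\begin{equation}\label{master}
B_p(k,l)\gtrsim(\kappa_u\kappa_v)^{-1/2}\,m_v^{(d-1)/4}\,m_u^{(d-1)\sigma/2}\,\delta_u^{1/p}.
\end{equation}
It remains to choose the parameters.

\medskip\noindent
\textbf{Choice I: $E=l$.}
Here $\kappa_v\approx L^{1/2}$ and $\kappa_u\approx K^{1/2}$. Take $\delta_v\approx L^{-1/2}$, so that $m_v\approx L$. If $\delta_u=\delta_v$, then $m_u\approx(KL)^{1/2}$, and \eqref{master} gives
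\[
B_p(k,l)\gtrsim K^{-\frac14+\frac{(d-1)\sigma}4}L^{\frac{d-3}4+\frac{(d+1)\sigma}4}.
\]
If instead $\delta_u\approx K^{-1/2}$, then $m_u\approx K$, and
\[
B_p(k,l)\gtrsim K^{\frac{d\sigma-1}2}L^{\frac{d-2}4}.
\]
Thus $B_p(k,l)\gtrsim G_p$ for $d\ge3$. For $d=p=2$, take $\delta_u=\delta_v\approx L^{1/2}$. Then $m_v\approx1$ and $B_2(k,l)\gtrsim K^{-1/4}$.

These bounds prove the theorem when $l\le k/2$. They also prove it when $d\ge4$, and when $d=3$ and $p\ge3$.

\medskip\noindent
\textbf{Choice II: $l>k/2$ and $E=\max\{k-l,\,2C_0L^{1/3}\}$.}
Now $E\approx D$ and $\kappa_u\approx\kappa_v\approx D^{1/2}$. For $d=3$, take $\delta_u=\delta_v\approx D^{-1/2}$. Then $m_u\approx m_v\approx D$, and
\[
B_p(k,l)\gtrsim D^{-\frac14+\frac{3\sigma}2}.
\]
For $p<3$ the right side is comparable to $\E_p(k,l)$. For $d=p=2$, take $\delta_u=\delta_v\approx DK^{-1/2}$. Then $m_v\approx(K/D)^{1/2}$, and $B_2(k,l)\gtrsim(KD)^{-1/8}$.

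\medskip
Finally, let $l$ be bounded. If $k$ is bounded too, the claim follows from $B_p(k,l)>0$. If $k$ is large, take $v=h_l(x_1)h_0(x_2)\cdots h_0(x_d)$. We have $|v|\gtrsim1$ on $I_v\times\{|x'|\le1\}$ for some fixed interval $I_v\subset[0,\infty)$. Apply Lemma \ref{tube} with $\kappa=K^{1/2}$, either to $I_v$ or to a subinterval of length $\approx K^{-1/2}$. This gives \eqref{master} with $\kappa_v\approx m_v\approx1$, and hence the bounds of Choice I.
\end{proof}

\end{document}
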